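\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Exceptional pairs for $a^x+b^y=c^z$]
{An absolute bound for the number of exceptional pairs in purely exponential equations with three terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Styer conjectured that, apart from a known list of cases, the equation $a^x+b^y=c^z$ with coprime bases greater than $1$ has at most one solution in positive integers. Le and Miyazaki proved, ineffectively, that for each $c$ only finitely many pairs $(a,b)$ allow two solutions. We prove that the number of such pairs, with $a$ and $b$ not perfect powers, is bounded by an explicit constant independent of $c$. We also bound their size explicitly in terms of $c$. Two constructions of auxiliary polynomials show that one base of an exceptional pair is extremely close to a rational power of $c$. These bases are then counted by simultaneous linear forms in logarithms and a $p$-adic argument.
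\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $a,b$ and $c$ be pairwise coprime integers greater than $1$. We write $N(a,b,c)$ for the number of solutions of
\begin{equation}\label{abc}
a^x+b^y=c^z
\end{equation}
in positive integers $x,y$ and $z$. The largest possible value of this number was found by Miyazaki and Pink \cite{MiyPi}.

\begin{prop}\label{atmost2}
We have $N(a,b,c)\le2$, unless $\{a,b\}=\{3,5\}$ and $c=2$, in which case $N(a,b,c)=3$.
\end{prop}

The next question is when two solutions occur. Extending a conjecture of Bennett \cite{Ben} on Pillai's equation, Scott and Styer \cite{ScoSt} proposed the following answer.

\begin{conj}\label{atmost1}
If $a<b$, none of $a,b,c$ is a perfect power, and $N(a,b,c)\ge2$, then $(a,b,c)$ has the form $(2,2^r-1,2^r+1)$ or is one of
\begin{gather*}
(3,5,2),\ (3,13,2),\ (2,5,3),\ (2,7,3),\ (2,3,11),\ (3,10,13),\ (2,3,35),\\
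(2,89,91),\ (2,5,133),\ (2,3,259),\ (3,13,2200),\ (2,91,8283).
\end{gather*}
\end{conj}

This is known for $c=2$ by Scott \cite{Sco}, for $c=3,5,6,13,17,257,65537$ by Miyazaki and Pink \cite{MiyPi2,MiyPi3}, and for $c=7,97$ by Miyazaki, Scott and Styer \cite{MiyScoSt}. Some infinite families of $c$ are also settled in \cite{MiyPi2}.

Let us call $(a,b)$ an \emph{exceptional pair} for $c$ if $N(a,b,c)\ge2$. For arbitrary $c$, Le and Miyazaki \cite[Theorem 1]{LeMiy} proved the following.

\begin{prop}\label{prop-LM}
Each $c$ has only finitely many exceptional pairs.
\end{prop}

Their proof uses Ridout's theorem and the Subspace Theorem, with data depending on $c$. It gives no bound for the size of the pairs, and no uniform bound for their number. Effective versions have been obtained when the $2$-part or the $3$-part of $c$ exceeds $\sqrt c$, and when $c$ is a prime of the form $2^r+1$ or $3\cdot2^r+1$ (see \cite{MiyPi2,MiyScoSt}).

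Our main result removes the dependence on $c$ from Proposition \ref{prop-LM}.

\begin{thm}\label{th-count}
For every integer $c>1$, there are at most $10^{10^{20}}$ exceptional pairs $(a,b)$ in which neither $a$ nor $b$ is a perfect power.
\end{thm}

As in Conjecture \ref{atmost1}, perfect powers are left out so that the same two identities are not counted repeatedly. Since $c=2^r+1$ has an exceptional pair for every $r\ge2$, only the value of the constant can be improved. We have not tried to make it small. One step of the proof is the following estimate, which allows perfect powers and makes Proposition \ref{prop-LM} effective for all $c$.

\begin{thm}\label{th-size}
If $N(a,b,c)\ge2$, then every solution of \eqref{abc} satisfies
\[
\log\max\{a,b\}<z\log c<\max\bigl\{10^{20000},\,(\log c)^{250}\bigr\}.
\]
\end{thm}

Theorem \ref{th-count} also gives a uniform form of the finiteness theorem of Miyazaki and Pink on Pillai's equation \cite[Theorem 1]{MiyPi3}.

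\begin{cor}
For every integer $a>1$, there are at most $10^{10^{20}}$ pairs of coprime integers $b,c>1$, with $b$ not a perfect power, such that $a^x-b^y=c$ has two solutions in positive integers.
\end{cor}

Indeed, write $c=c_0^k$ with $c_0$ not a perfect power. Then $(b,c_0)$ is an exceptional pair for $a$, and it determines $k$ by Proposition \ref{atmost2}.

Conjecture \ref{atmost1} has also been studied under the $abc$ conjecture \cite[Sec.\,10]{MiyPi3}, and a proof of Vojta's conjecture, which implies $abc$, has very recently been announced \cite{Op}. Nothing below depends on that announcement. An $abc$ inequality with an unspecified constant leaves an unspecified set of exceptions, whereas our theorems give numerical bounds for every $c$.

The proofs concern the system
\begin{equation}\label{sys}
\begin{cases}
\,a^x+b^y=c^z,\\
\,a^X+b^Y=c^Z,
\end{cases}
\qquad (x,y,z)\ne(X,Y,Z).
\end{equation}
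They have three steps. First, an auxiliary polynomial in two variables shows that one of the four terms on the left is very small. Second, we deduce that one of the bases, say $b$, is extremely close to a rational power of $c$. Third, we count the bases with this property. They lie in a bounded number of groups of bounded rank, and their $p$-adic valuations are so restricted that each group contains a bounded number of them.

Section \ref{sec-2} collects the results that we quote, and Section \ref{sec-3} fixes notation. The three steps occupy Sections \ref{sec-4}, \ref{sec-5} and \ref{sec-6}. The last section describes what the method leaves open.

\section{Works on unit equations and linear forms in logarithms}\label{sec-2}

We write $\hgt$ for the absolute logarithmic height of an algebraic number or a projective point, and $\nu_p$ for the $p$-adic valuation. The first result is due to Hu and Le \cite{HuLe}.

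\begin{prop}\label{prop-HL}
Every solution of \eqref{abc} satisfies
\[
\max\{x,y,z\}<155000\,(\log\max\{a,b,c\})^3.
\]
\end{prop}

The second is a slightly weakened form of a lemma of Beukers and Schlickewei \cite[Lemma 2.3]{BeuSch}.

\begin{prop}\label{prop-BS}
Let $A,B,\kappa_1,\kappa_2$ be nonzero rational numbers and $k$ a positive integer. If $A+B=1$ and $\kappa_1A^{2k}+\kappa_2B^{2k}=1$, then
\[
\hgt(A:B:1)\le\log21+\tfrac1k\hgt(\kappa_1:\kappa_2:1).
\]
\end{prop}

The third is Matveev's theorem \cite{Mat} for at most four logarithms (see \cite[Theorem 9.4]{BuMigSi}).

\begin{prop}\label{prop-Mat}
Let $n\le4$, and let $\xi_1,\dots,\xi_n$ be positive elements of a real number field of degree at most $D$. Let $A_i\ge\max\{D\hgt(\xi_i),|\log\xi_i|,0.16\}$, and let $k_1,\dots,k_n$ be integers of absolute value at most $B$. If $\xi_1^{k_1}\cdots\xi_n^{k_n}\ne1$, then
\[
\log|\xi_1^{k_1}\cdots\xi_n^{k_n}-1|>-10^{14}D^2(1+\log D)(1+\log B)A_1\cdots A_n.
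\]
\end{prop}

The last is a special case of a theorem of Gaudron \cite[Th\'eor\`eme 1.1]{Ga}. In his notation, take $k=\Q$, $t=n-1$, $\mathfrak e=e$ and $\log a=eM$.

\begin{prop}\label{prop-Ga}
Let $n\ge2$, $M\ge1$ and $B\ge20M$. Let $b_1,\dots,b_n$ be multiplicatively independent positive integers with $\log b_j\le M$. Let $\Lambda_1,\dots,\Lambda_{n-1}$ be linear forms in $\log b_1,\dots,\log b_n$ whose coefficients are integers of absolute value at most $B$ and form a matrix of rank $n-1$. Then
\[
\log\max_i|\Lambda_i|\ge-2(4n)^{91n^2}(\log B)^2(4M)^{n/(n-1)}.
\]
\end{prop}

We also use Siegel's lemma: $m$ homogeneous linear equations in $n>m$ unknowns, with integer coefficients bounded by $A\ge1$, have a nonzero integer solution bounded by $(nA)^{m/(n-m)}$.

\section{First restrictions on the system}\label{sec-3}

For a system \eqref{sys}, put
\begin{gather*}
\alpha=\log a,\quad \beta=\log b,\quad \gamma=\log c,\\
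h=z\gamma,\quad H=Z\gamma,\quad T=\max\{h,H\},\quad L=\log(10T).
\end{gather*}
All six exponents are less than $2T$. Since $\max\{\alpha,\beta,\gamma\}\le\min\{h,H\}$, Proposition \ref{prop-HL} gives
\begin{equation}\label{hlarge}
\min\{h,H\}>T^{1/4}/20.
\end{equation}
We call the system \emph{degenerate} if $xZ=Xz$ or $yZ=Yz$.

\begin{lem}\label{lem-deg}
In a degenerate system, $T\le4\gamma$, one of $a,b$ equals $2$, and a power of the other equals $c-2$ or $c^2-2$.
\end{lem}

\begin{proof}
We may assume that $x/X=z/Z=m/n$ with coprime $m<n$. Put $A=a^{x/m}$ and $C=c^{z/m}$. Then $C^m-A^m=b^y$ and $C^n-A^n=b^Y$ have the same prime factors. By Zsigmondy's theorem \cite{Zs}, $(m,n)=(1,2)$ and $C+A=b^{Y-y}$ is a power of $2$. Hence $b$ is a power of $2$, and $b^y=C-A\equiv2\pmod4$. So $b=2$, $A=C-2$, and $c^z-1=(C+A)/2$ is a power of $2$. Zsigmondy's theorem now gives $z\le2$.
\end{proof}

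\begin{lem}\label{lem-order}
In a non-degenerate system, the two equations can be ordered so that
\begin{equation}\label{order}
x\alpha\ge h-L,\qquad Y\beta\ge H-L.
\end{equation}
\end{lem}

\begin{proof}
Call a term on the left of \eqref{sys} negligible if it is less than $1/(10T)$ times the right side of its equation. If $a^x$ and $a^X$ were both negligible, then $h-y\beta$ and $H-Y\beta$ would lie between $0$ and $1/(5T)$. This would give
\[
|Yz-yZ|\,\gamma=|Y(h-y\beta)-y(H-Y\beta)|\le2/5<\gamma,
\]
and the system would be degenerate. Likewise $b^y$ and $b^Y$ are not both negligible. As each equation has at most one negligible term, we can order the equations so that neither $a^x$ nor $b^Y$ is negligible.
\end{proof}

From now on every non-degenerate system is ordered in this way. We do not assume $z\le Z$. Put
\begin{gather*}
u=b^y/c^z,\qquad P=-\log u=h-y\beta,\\
v=a^X/c^Z,\qquad Q=-\log v=H-X\alpha,\\
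\mu=\min\{X\alpha,y\beta\},\qquad \ell=xZ-Xz\ne0.
\end{gather*}
Since $1-u=a^x/c^z$, we have
\begin{equation}\label{key}
c^{\ell}v^x=(1-u)^X.
\end{equation}
By \emph{the symmetry} we mean the interchange of $(a,x,X,z)$ with $(b,Y,y,Z)$. It preserves \eqref{order}, and it interchanges $(u,P,h)$ with $(v,Q,H)$. Congruences modulo powers of $a$ or $b$ are taken in $\Z[1/c]$.

\section{Existence of a small term}\label{sec-4}

The aim of this section is the following result.

\begin{prop}\label{prop-small}
A non-degenerate system with $T\ge10^{200}$ satisfies $\mu<T^{11/12}$.
\end{prop}

The construction is in the spirit of Runge's method and of the Thue--Siegel principle (cf.~\cite{Bo}). The next lemma takes the place of a zero estimate.

\begin{lem}\label{lem-trace}
Let $f(s)=s^{k_1}(1-s)^{k_2}$ and $g(t)=t^{k_3}(1-t)^{k_4}$ with positive integers $k_i$. Let $\kappa\ne0$, and let $G\in\mathbb C[s,t]$ divide $f(s)-\kappa g(t)$. Denote by $i_0,i_1$ the orders of $G(s,0),G(s,1)$ at $s=0$, and by $j_0,j_1$ the orders of $G(0,t),G(1,t)$ at $t=0$. If $i_0\ne i_1$ and $j_0\ne j_1$, then $\{k_1,k_2\}=\{k_3,k_4\}$ and $\kappa=1$.
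\end{lem}

\begin{proof}
The leading coefficient of $G$ in $s$ is constant, so the sum $\tau(t)$ of the roots of $G(\cdot,t)$ is a polynomial in $t$. For $t=0$ and $t=1$ all these roots lie in $\{0,1\}$. Hence $\tau(1)-\tau(0)=i_0-i_1\ne0$. As $\tau(t)=O(|t|^{\deg g/\deg f})$ for large $|t|$, we get $\deg g\ge\deg f$. Exchanging $s$ and $t$ shows that the two degrees have a common value $d$. Thus $\tau$ is linear, with slope $i_0-i_1$.

Apart from $0$ and $1$, the only critical points of $f$ and $g$ are $s_*=k_1/d$ and $t_*=k_3/d$, and
\[
\frac{f''(s_*)}{f(s_*)}=-\frac{d^3}{k_1k_2},\qquad
\frac{g''(t_*)}{g(t_*)}=-\frac{d^3}{k_3k_4}.
\]
Consider the roots $s(t)$ of $f(s)=\kappa g(t)$ near $t=t_*$. A root which is simple at $t_*$ has derivative $0$ there. Since $\tau'(t_*)\ne0$, some root is multiple, and so $f(s_*)=\kappa g(t_*)$. Exactly two roots then pass through $s_*$. They are holomorphic at $t_*$, with derivatives $\pm(k_1k_2/(k_3k_4))^{1/2}$, and exactly one of them must be a root of $G$. Therefore
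\[
k_1k_2/(k_3k_4)=(i_0-i_1)^2\ge1.
\]
Exchanging $s$ and $t$ gives the reverse inequality. So $k_1,k_2$ have the same sum and product as $k_3,k_4$. Finally, $\kappa=f(s_*)/g(t_*)=1$.
\end{proof}

For the rest of this section, suppose that Proposition \ref{prop-small} fails for some system. Put $n=200\,T^{1/6}$. Then
\begin{equation}\label{mularge}
\min\{h,H\}>\mu\ge T^{11/12}>100n^5,\qquad L\le n.
\end{equation}
A nonzero $F\in\Z[s,t]$ has three expansions
\begin{equation}\label{expansions}
F=\sum f_{ij}s^it^j=\sum f'_{ij}(1-s)^it^j=\sum f''_{ij}s^i(1-t)^j.
\end{equation}
Put $\|F\|=\sum|f_{ij}|$ and
\begin{align*}
w_a(F)&=\min_{f'_{ij}\ne0}(ix+jX)\alpha,&
w_b(F)&=\min_{f''_{ij}\ne0}(iy+jY)\beta,\\
w_\infty(F)&=\min_{f_{ij}\ne0}(iP+jQ),&
w_c(F)&=\max_{f_{ij}\ne0}(ih+jH).
\end{align*}
Each of these is additive on products, and hence so is
\[
w=w_a+w_b+w_\infty-w_c.
\]
The number $e^{w_c(F)}F(u,v)$ is an integer. It is divisible by $e^{w_a(F)+w_b(F)}$, and its absolute value is at most $\|F\|e^{w_c(F)-w_\infty(F)}$. Consequently,
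\begin{equation}\label{vanish}
w(F)>\log\|F\|\quad\Longrightarrow\quad F(u,v)=0.
\end{equation}

\begin{lem}\label{lem-G}
There is an irreducible $G\in\Z[s,t]$, of degree at most $n$ in each variable, with $w(G)>0$ and $G(u,v)=0$. In each of its expansions \eqref{expansions}, the absolute values of the coefficients have sum at most $e^{3n^2}$.
\end{lem}

\begin{proof}
Define $\sigma>0$ by
\[
\sigma^3hH=PQ+(x\alpha)(X\alpha)+(y\beta)(Y\beta).
\]
Clearly $\sigma^3\le3$. By \eqref{order},
\[
(\sigma^3-1)hH\ge(X\alpha)(y\beta)-L(X\alpha+y\beta)\ge\mu^2/2.
\]
Hence $1<\sigma<3/2$ and $(\sigma-1)hH\ge\mu^2/10$.

Put $\rho=n/T$ and $\rho'=\rho/\sigma^2$. We look for $F\ne0$ with $w_c(F)\le\rho hH$ and
\[
w_\infty(F)\ge\rho'PQ,\quad
w_a(F)\ge\rho'(x\alpha)(X\alpha),\quad
w_b(F)\ge\rho'(y\beta)(Y\beta).
\]
Such an $F$ has degree at most $n$ in each variable, and
\[
w(F)\ge\rho(\sigma-1)hH\ge\rho\mu^2/10\ge20T.
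\]
For $p,q,r>0$, the number of pairs of integers $i,j\ge0$ with $ip+jq\le rpq$ lies between $r^2pq/2$ and $r^2pq/2+r(p+q)+1$. So there are at least $\rho^2hH/2$ unknowns $f_{ij}$, and the number of linear conditions on them is at most
\[
\rho^2hH/(2\sigma)+6n+3\le n^2.
\]
The unknowns outnumber the conditions by at least
\[
\rho^2\mu^2/30-6n-3\ge n/2.
\]
The coefficients of the conditions are bounded by $2^n$. Siegel's lemma gives a solution with $|f_{ij}|\le((n+1)^22^n)^{2n}$, whence $\log\|F\|\le2n^2$.

As $F$ has at most $2n$ nonconstant irreducible factors, one of them, $G$, has $w(G)\ge10T/n>3n^2$. Comparing with Mahler measures gives $\|G\|\le2^{2n}\|F\|$. Passing to either of the other two expansions costs a factor of at most $2^n$. This proves the bound on the coefficients, and \eqref{vanish} gives $G(u,v)=0$.
\end{proof}

\begin{lem}\label{lem-approx}
There are positive integers $x',X',y',Y',z',Z'\le n$ such that
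\begin{equation}\label{approx}
\max\bigl\{|xX'-Xx'|\,\alpha,\ |yY'-Yy'|\,\beta,\ |zZ'-Zz'|\,\gamma\bigr\}\le3n^2.
\end{equation}
Moreover, $m_1=Y'z'-y'Z'$ and $m_2=x'Z'-X'z'$ are positive.
\end{lem}

\begin{proof}
Write out $G(u,v)=0$ using the second expansion in \eqref{expansions}. Each term is its coefficient times $a^{ix+jX}$ times a power of $c$, and at least two terms are nonzero. Order the nonzero terms by increasing $ix+jX$, and let $k\ge0$ be the difference between the first two values. Then $a^k$ divides the coefficient of the first term, so $k\alpha\le3n^2$.

Thus $|ix+jX|\,\alpha\le3n^2$ for some $(i,j)\ne(0,0)$ with $|i|,|j|\le n$. Both $x\alpha$ and $X\alpha$ are at least $\mu-L>3n^2$, so $ij<0$. Take $X'=|i|$ and $x'=|j|$. The third expansion gives $y',Y'$ in the same way. The first expansion, ordered by decreasing $iz+jZ$, gives $z',Z'$.

By \eqref{approx}, \eqref{order} and $y\beta<h$,
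\[
m_1\,y\beta\,h\ge y'z'(Y\beta h-y\beta H)-6n^3h\ge-7n^3h.
\]
Hence $m_1>-1$. Suppose that $m_1=0$. Then $z'(Zy'-zY')=y'(Zz'-zZ')$, so the rational number
\[
u^{Y'}(1-v)^{-y'}=b^{\,yY'-Yy'}c^{\,Zy'-zY'}
\]
has height at most $6n^3$. It is congruent to $1$ modulo $a^{\min\{x,X\}}$, and this modulus exceeds $e^{6n^3}$. So the number equals $1$. This gives $y/Y=y'/Y'=z/Z$, contrary to non-degeneracy. Thus $m_1>0$, and $m_2>0$ by the symmetry.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop-small}$]
Define $f$ and $g$ as in Lemma \ref{lem-trace}, with
\[
(k_1,k_2,k_3,k_4)=(Y'm_2,\ X'm_1,\ x'm_1,\ y'm_2).
\]
Put $m_3=x'Y'-X'y'$. Then $\deg f=Z'm_3$ and $\deg g=z'm_3$, and $1\le m_i\le n^2$ for each $i$. By \eqref{approx}, the number
\[
\kappa=\frac{f(u)}{g(v)}
=a^{m_1(xX'-Xx')}\,b^{m_2(yY'-Yy')}\,c^{m_3(Zz'-zZ')}
\]
has height at most $9n^4$. Let $E$ be $f(s)-\kappa g(t)$ multiplied by the denominator of $\kappa$. Then $E(u,v)=0$ and $\log\|E\|\le10n^4$.

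The resultant of $G$ and $E$ with respect to $t$ is a polynomial in $\Z[s]$ vanishing at $u$. Its coefficients are bounded by $\|G\|^{n^3}\|E\|^{n}\le e^{13n^5}$. By \eqref{mularge}, this is less than the denominator $e^h$ of $u$. So the resultant is zero, and $G$ divides $E$.

Let $d=\deg_sG$, and use the notation of Lemma \ref{lem-trace}. The polynomial $G(s,0)$ is a nonzero multiple of $s^{i_0}(1-s)^{d-i_0}$ by a constant. Therefore
\[
w_c(G)\ge dh,\quad w_\infty(G)\le i_0P,\quad
w_a(G)\le(d-i_0)h,\quad w_b(G)\le i_1y\beta.
\]
It follows that $0<w(G)\le(i_1-i_0)y\beta$. Hence $i_0\ne i_1$, and $j_0\ne j_1$ by the symmetry. Lemma \ref{lem-trace} gives $\{k_1,k_2\}=\{k_3,k_4\}$ and $f(u)=g(v)$. Comparing the powers of $a,b,c$, we find
\[
xk_2=Xk_3,\qquad yk_1=Yk_4,\qquad z=Z.
\]
If $k_3=k_2$, the two solutions coincide. So $k_3=k_1\ne k_2=k_4$. The real numbers $A=a^{x/k_1}$ and $B=b^{Y/k_1}$ exceed $1$, and \eqref{sys} gives $A^{k_1}-A^{k_2}=B^{k_1}-B^{k_2}$. Since $t^{k_1}-t^{k_2}$ is strictly monotonic for $t\ge1$, we get $A=B$. This contradicts $\gcd(a,b)=1$.
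\end{proof}

\section{Proof of Theorem \ref{th-size}}\label{sec-5}

Both theorems rest on the following description of large systems.

\begin{prop}\label{prop-structure}
Consider a non-degenerate system and a real number $\Delta$ with
\begin{equation}\label{Delta}
\max\{10^{100},L^{20}\}\le\Delta\le T^{1/200}.
\end{equation}
After applying the symmetry if necessary, we have $Q\ge\Delta\beta$, and one of the following holds.
\begin{itemize}
\item[\rm(I)] $Q\ge H/10$.
\item[\rm(II)] $P\ge h/10$ and $x<10\Delta$.
\end{itemize}
\end{prop}

We keep these hypotheses in the next three lemmas. They imply that $T\ge10^{20000}$.

\begin{lem}\label{lem-one}
Either $P\ge h/10$ or $Q\ge H/10$.
\end{lem}

\begin{proof}
Suppose not. By the symmetry we may assume $h\le H$. Put $k=\lceil H/(2h)\rceil$, so that $0\le2kh-H<2h$. Apply Proposition \ref{prop-BS} with $A=1-u$, $B=u$, $\kappa_1=v/A^{2k}$ and $\kappa_2=(1-v)/B^{2k}$. Here $\hgt(A:B:1)=h$, and \eqref{order} gives
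\begin{align*}
\hgt(\kappa_1:\kappa_2:1)
&\le|X-2kx|\,\alpha+|Y-2ky|\,\beta+|Z-2kz|\,\gamma\\
&\le6h+Q+2kP+3kL\le6h+0.4kh+3kL.
\end{align*}
By \eqref{hlarge}, $\log21+3L\le0.1h$. Hence $k\le12$ and $T\le24h$. But then $\mu>0.9h>T/27$, contrary to Proposition \ref{prop-small}.
\end{proof}

The main task is to exclude the case
\begin{equation}\label{bad}
h/10\le P<\Delta\alpha,\qquad Q<\Delta\beta.
\end{equation}
In this case $x<h/\alpha<10\Delta$ and $u\le e^{-h/10}$. By \eqref{key}, we have $\ell\gamma=xQ+X\log(1-u)$. The last term lies between $-\log2$ and $0$, by \eqref{hlarge}. As $\ell\ne0$, we obtain
\begin{equation}\label{ell}
\gamma\le\ell\gamma<10\Delta^2\beta.
\end{equation}

\begin{lem}\label{lem-beta}
If \eqref{bad} holds, then $\beta\ge\Delta^9$.
\end{lem}

\begin{proof}
Put $\omega=c^{-\ell/x}$. Then $v=\omega(1-u)^{X/x}$ and $1-\omega\ge1-2^{-1/x}\ge1/(2x)$. Hence
\[
0<b^Yc^{-Z}(1-\omega)^{-1}-1=\frac{\omega-v}{1-\omega}\le2xXu\le8T^2e^{-h/10}.
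\]
Apply Proposition \ref{prop-Mat} in $\Q(\omega)$, with $D=x$ and $(A_1,A_2,A_3)=(x\beta,x\gamma,\ell\gamma+x)$. If $\beta<\Delta^9$, then \eqref{ell} gives
\[
h/10-\log(8T^2)\le10^{14}L^2x^4\beta\gamma(\ell\gamma+x)<\Delta^{36}.
\]
This is impossible, since $h>\Delta^{50}/20$ by \eqref{hlarge}.
\end{proof}

The Wronskian estimate in the next proof is of the kind used for lacunary polynomials in \cite{CGKPS}.

\begin{lem}\label{lem-Y}
If \eqref{bad} holds, then $Y<d^3y$, where $d=\lceil21\Delta^2\rceil$.
\end{lem}

\begin{proof}
Suppose that $Y\ge d^3y$. Put $B=b^y$. Lemma \ref{lem-beta} gives $B>T^{5d^4}$. Further, put
\[
m=\lceil z/\ell\rceil,\qquad \xi=c^\ell,\qquad \eta=u\xi^m=Bc^{m\ell-z}.
\]
Then $\xi$ and $\eta$ are positive integers, with $\xi<B^{10\Delta^2}$ and $\eta<B\xi$. We have $\max\{X,m\}\ge d$, since otherwise
\[
Y\beta<H=Q+X\alpha<\Delta\beta+dh\le\Delta\beta+d^2\ell\gamma<d^3\beta.
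\]
It follows that the $d^2$ polynomials
\[
\phi_{ij}(t)=t^j(1-t)^{X(i+mj)}\qquad(0\le i,j<d)
\]
are linearly independent. Indeed, their orders at $t=1$ are distinct if $m\ge d$, and their degrees are distinct if $X\ge d$.

The coefficient of $t^k$ in $\phi_{ij}$ is bounded by $T^{3k}$. By Siegel's lemma, there are integers $p_{ij}$ with $0<\sum|p_{ij}|\le T^{4d^4}$ such that $\Phi=\sum p_{ij}\phi_{ij}$ has order $\nu\ge d^2-1$ at $t=0$.

We claim that $\nu<d^3$. The $k$-th derivative of $\phi_{ij}$ is $\phi_{ij}\cdot(t(1-t))^{-k}$ times a polynomial of degree at most $k$. Put $K=d^2(d^2-1)/2$. The Wronskian of the $\phi_{ij}$ is then $(t(1-t))^{-K}\prod\phi_{ij}$ times a nonzero polynomial of degree at most $K$. So its order at $0$ is at most $d^2(d-1)$. Replacing one $\phi_{ij}$ with $p_{ij}\ne0$ by $\Phi$ shows that this order is at least $\nu-(d^2-1)$. The claim follows.

Since $v\equiv1\pmod{b^Y}$, identity \eqref{key} gives $\xi\equiv(1-u)^X\pmod{b^Y}$. Therefore
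\[
\sum p_{ij}\xi^i\eta^j\equiv\Phi(u)\pmod{B^{d^3}}.
\]
The integer on the left is thus divisible by $B^{d^2-1}$. Its absolute value is less than $B^{1+(d-1)(20\Delta^2+1)}\le B^{d^2-1}$, so it is zero. Hence $\Phi(u)\equiv0\pmod{B^{\nu+1}}$, and $B$ divides the coefficient of $t^\nu$ in $\Phi$. But this coefficient is nonzero and is bounded by $T^{4d^4+3d^3}<B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop-structure}$]
By Lemma \ref{lem-one} and the symmetry, we may assume $P\ge h/10$. If $P\ge\Delta\alpha$, the symmetry gives the assertion with (I). Otherwise $x<10\Delta$, and if $Q\ge\Delta\beta$ we have the assertion with (II).

Only \eqref{bad} remains. In that case $X\alpha>h/(10\Delta)$, and $y\beta>H/(2d^3)$ by Lemma \ref{lem-Y} and \eqref{order}. Since $h>y\beta$ and $H>X\alpha$, we get
\[
\mu>\frac{T}{20\Delta d^3}>\frac{T}{\Delta^8}\ge T^{24/25}.
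\]
This contradicts Proposition \ref{prop-small}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th-size}$]
The given solution and any other one form a system \eqref{sys}, and it suffices to bound $T$. By Lemma \ref{lem-deg}, we may assume that the system is non-degenerate and that $T\ge10^{20000}$. Then $\Delta=T^{1/200}$ satisfies \eqref{Delta}. Propositions \ref{prop-structure} and \ref{prop-Mat} give
\[
\Delta\beta\le Q=-\log|b^Yc^{-Z}-1|<10^{14}L\beta\gamma<\Delta^{1/5}\beta\gamma.
\]
Thus $\Delta^{4/5}<\gamma$, that is, $T<\gamma^{250}$.
\end{proof}

\section{Proof of Theorem \ref{th-count}}\label{sec-6}

Fix $c$, and put $R=\gamma^{1/2000}$.

\subsection{Case where $R<10^{10^{13}}$}
By Theorem \ref{th-size}, all six exponents in \eqref{sys} are less than $U=2\cdot10^{5\cdot10^{18}}$. For given exponents, $s^x+t^y=c^z$ and $s^X+t^Y=c^Z$ are distinct irreducible curves. By B\'ezout's theorem they meet in at most $U^2$ points. So there are at most $U^8<10^{10^{20}}$ exceptional pairs.

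\subsection{Case where $R\ge10^{10^{13}}$}
For each unordered exceptional pair in which neither member is a perfect power, choose one system \eqref{sys}. By Lemma \ref{lem-deg}, at most two of the chosen systems are degenerate, and we set them aside. In each of the others, replace $a$ and $b$ by suitable powers, so that
\[
\gcd(x,X)=\gcd(y,Y)=1.
\]
The new system is non-degenerate, and it still determines the original pair.

By Theorem \ref{th-size}, $R^{2000}\le T<R^{500000}$. So all exponents are less than $W=2R^{500000}$. In the estimates below we use that $\log W$ and $10^{31000}$ are both less than $R^{1/100}$.

Apply Proposition \ref{prop-structure} with $\Delta=R^{10}$. We may then assume that each system has $Q\ge R^{10}\beta$ and is of type (I) or (II). By \eqref{order}, $Y\beta>Q-L>\beta$. Hence $Y>1$, and so $y\ne Y$. Put
\[
k=\min\{y,Y\}.
\]

Sort the systems according to the integer parts of $\log\beta/\log R$ and $\log k/\log R$. This gives fewer than $10^{12}$ classes. Fix one class, and distinguish its members by subscripts. There is a number $M$ with $1\le M\le R^{500000}$ such that, for all $i$ and $j$,
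\[
M/R\le\beta_j<M,\qquad Q_j\ge R^9M,\qquad k_i<Rk_j.
\]
We have $0<Z_j\gamma-Y_j\beta_j\le2e^{-Q_j}$. Eliminating $\gamma$, we see that the linear forms
\[
\Lambda_{ij}=Y_iZ_j\beta_i-Y_jZ_i\beta_j
\]
satisfy
\begin{equation}\label{Lambda}
|\Lambda_{ij}|\le2We^{-R^9M}\le e^{-R^9M/2}.
\end{equation}

We first bound the rank of the $b_j$, and then look for two of them that differ essentially by numbers of small height. This plan comes from the work of Loxton \cite{Lo} and Stewart \cite{Ste} on perfect powers in short intervals.

\begin{lem}\label{lem-rank}
The numbers $b_j$ generate a group of rank at most $10^5$.
\end{lem}

\begin{proof}
Suppose that $b_1,\dots,b_n$ are multiplicatively independent, where $n=10^5+1$. Apply Proposition \ref{prop-Ga} to $\Lambda_{1n},\dots,\Lambda_{n-1,n}$, with $B=W^2$. Since $(4n)^{91n^2}<R^{3/5}$ and $M^{1/(n-1)}\le R^5$, we get $\log\max_i|\Lambda_{in}|\ge-R^6M$. This contradicts \eqref{Lambda}.
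\end{proof}

The next lemma says that $c$ nearly determines the valuations of $b^k$. Relations of a similar kind are used at the primes dividing $c$ in \cite{MiyPi2,MiyPi3}. For a prime $p\nmid c$, put $\theta_p=\nu_p(c^{p-1}-1)$ if $p$ is odd, and $\theta_2=\nu_2(c^2-1)-1$. For each system, put
\[
S=\{p:\nu_p(b)>\nu_p(2xX)\},\qquad
q=\begin{cases}X/|\ell|&\text{if }y<Y,\\ x/|\ell|&\text{if }y>Y.\end{cases}
\]

\begin{lem}\label{lem-padic}
We have $\nu_p(qb^k)=\theta_p$ for every $p\in S$.
\end{lem}

\begin{proof}
Note that $4\mid b$ if $p=2$. The usual formula for lifting exponents gives
\[
\nu_p\bigl((1-u)^X-1\bigr)=y\nu_p(b)+\nu_p(X),\qquad
\nu_p(v^x-1)=Y\nu_p(b)+\nu_p(x).
\]
As $p\in S$, the first value is strictly smaller if $y<Y$, and the second is strictly smaller if $y>Y$. By \eqref{key}, the smaller value equals $\nu_p(c^\ell-1)$. In particular, $c^\ell\equiv1$ modulo $p$, and modulo $4$ if $p=2$. Lifting exponents again gives $\nu_p(c^\ell-1)=\theta_p+\nu_p(\ell)$, and the lemma follows.
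\end{proof}

\begin{lem}\label{lem-bases}
The class contains at most $2^{100000}$ systems whose bases $b_j$ are pairwise multiplicatively independent.
\end{lem}

\begin{proof}
Suppose that there are $J=2^{100000}+1$ such systems. Let $\mathcal P$ be the set of primes dividing $\prod_{j\le J}2x_jX_j\ell_j$. Since $|\ell_j|\le W^2$,
\begin{equation}\label{Psmall}
\sum_{p\in\mathcal P}\log p\le5J\log W.
\end{equation}
Let $\Gamma$ be the group generated by $b_1,\dots,b_J$. Its rank $r$ is at most $10^5$. Define homomorphisms $\lambda_p\colon\Gamma\to\Z$ by $\lambda_p=\nu_p$ for $p\in\mathcal P$, and $\lambda_p=W^2\nu_p$ for $p\notin\mathcal P$. Only finitely many of them are nonzero, and they span the dual of $\Gamma\otimes\Q$. Choose $p_1,\dots,p_r$ so that the determinant of $\lambda_{p_1},\dots,\lambda_{p_r}$ on a basis of $\Gamma$ has the largest absolute value. By Cramer's rule,
\begin{equation}\label{cramer}
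|\lambda_p(\xi)|\le\sum_{i=1}^r|\lambda_{p_i}(\xi)|
\qquad\text{for all $p$ and all $\xi\in\Gamma$.}
\end{equation}

Since $J>2^r$, two of the sets $S_j$, say $S_1$ and $S_2$, contain the same members of $\{p_1,\dots,p_r\}$. Put
\[
\xi=b_1^{k_1}b_2^{-k_2},\qquad k_0=\max\{k_1,k_2\}.
\]
If $p\in S_1\cap S_2$, then $\nu_p(\xi)=\nu_p(q_2/q_1)$ by Lemma \ref{lem-padic}. If $p\notin S_1\cup S_2$, then $\nu_p(b_j)\le\nu_p(2x_jX_j)$ for $j=1,2$. In both cases $|\nu_p(\xi)|\le5k_0\log W$, and $\nu_p(\xi)=0$ unless $p\in\mathcal P$. Every $p_i$ falls under one of these two cases. So \eqref{cramer} gives
\[
|\lambda_p(\xi)|\le5rk_0\log W<W^2\qquad\text{for all $p$.}
\]
In particular, $\nu_p(\xi)=0$ for every $p\notin\mathcal P$.

For $j=1,2$, let $b_j'$ be the largest divisor of $b_j$ with no prime factor in $S_1\cap S_2$. Let $p$ divide $b_1'$. If $p\notin S_1$, then $p\in\mathcal P$ and $\nu_p(b_1)\le5\log W$. If $p\notin S_2$, then
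\[
k_1\nu_p(b_1)\le\nu_p(\xi)+k_2\nu_p(2x_2X_2),
\]
so again $p\in\mathcal P$, and $\nu_p(b_1)\le5(r+1)R\log W$. The same holds for $b_2'$. By \eqref{Psmall},
\[
\log b_j'\le25(r+1)JR(\log W)^2\le R^2\qquad(j=1,2).
\]

Now $\xi=(b_1')^{k_1}(b_2')^{-k_2}q'$, where $q'$ is the part of $q_2/q_1$ supported on $S_1\cap S_2$. We have $\hgt(q')\le3\log W\le R$. Thus
\[
k_2\Lambda_{12}=(k_2Y_1Z_2-k_1Y_2Z_1)\beta_1+Y_2Z_1\log\xi
\]
is a linear form in the logarithms of $b_1,b_1',b_2',q'$, with integer coefficients bounded by $W^3$. It is nonzero, because $b_1$ and $b_2$ are multiplicatively independent. Proposition \ref{prop-Mat} gives
\[
\log|e^{k_2\Lambda_{12}}-1|>-10^{14}(1+3\log W)R^5M>-R^6M.
\]
This contradicts \eqref{Lambda}.
\end{proof}

\begin{lem}\label{lem-eleven}
For any integer $b_0>1$, the class contains at most $11$ systems in which $b$ is a power of $b_0$.
\end{lem}

\begin{proof}
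For two such systems, $\Lambda_{ij}$ is an integer multiple of $\log b_0$. It is therefore zero, by \eqref{Lambda}. So the rational number $Y_j\beta_j/(Z_j\log b_0)$ does not depend on $j$. Write it as $Y_0/Z_0$ in lowest terms, and put $B=b_0^{Y_0}$ and $C=c^{Z_0}$. Each of the systems then satisfies
\[
b^Y=B^g,\qquad c^Z=C^g,\qquad a^X=C^g-B^g
\]
for some positive integer $g<W$. Hence $g$ determines the original pair, and different systems have different values of $g$.

We have $v=1-(B/C)^g\ge1/C$, that is, $Q\le H/g$. So $g\le10$ for a system of type (I).

For a system of type (II), we have $x<10R^{10}$, $u\le e^{-\gamma/10}$ and $v\le e^{-R^9}$. Combining $g\log(C/B)=-\log(1-v)$ with \eqref{key}, we obtain
\[
\bigl|\log g+\log\log(C/B)+\ell\gamma/x\bigr|\le v+2Wu\le e^{-R}.
\]
For two systems of type (II), it follows that
\[
\bigl|\log(g_1/g_2)+(\ell_1/x_1-\ell_2/x_2)\gamma\bigr|\le2e^{-R}.
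\]
If the second summand were nonzero, its absolute value would be at least $\gamma/(100R^{20})>1+\log W$, which is impossible. Thus $|\log(g_1/g_2)|\le2e^{-R}<1/W$, and $g_1=g_2$. So there is at most one system of type (II).
\end{proof}

Multiplicatively dependent integers greater than $1$ are powers of a common integer. By Lemmas \ref{lem-bases} and \ref{lem-eleven}, each class therefore has at most $11\cdot2^{100000}$ members. In the present case, the number of ordered pairs in Theorem \ref{th-count} is thus at most
\[
2\,\bigl(2+10^{12}\cdot11\cdot2^{100000}\bigr)<10^{31000}.
\]
This completes the proof of Theorem \ref{th-count}.\qed

\section{Concluding remarks}

Our results fall short of Conjecture \ref{atmost1}. That conjecture allows at most two unordered exceptional pairs for each $c$, up to perfect powers, and only twelve triples outside its infinite family. Our method gives no bound for $c$ in such triples.

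Proposition \ref{prop-structure} shows where the difficulty lies. Up to the symmetry, a non-degenerate system with $T\ge10^{20000}$ satisfies
\[
0<Z\log c-Y\log b\le2\,b^{-T^{1/200}}.
\]
Proposition \ref{prop-Mat} excludes this only when $\log c$ is small compared with $T^{1/200}$. When $\log c$ is larger, we can bound the number of systems that share the same $c$, but we cannot exclude a single one. The case $x=y=z=X=1$ already has this difficulty. It contains the identities $3^7-3=13^3-13$ and $2^{13}-2=91^2-91$.

\begin{prob}\rm
Find an explicit absolute upper bound for the solutions of $b^Y-b=c^Z-c$ in integers $b,c,Y,Z>1$ with $\gcd(b,c)=1$.
\end{prob}

\begin{thebibliography}{MiyScoSt}

\bibitem[Ben]{Ben}
M.A.~Bennett, {\it On some exponential equations of S. S. Pillai}, Canad.\ J.\ Math.\ {\bf 53} (2001), 897--922.

\bibitem[BeuSch]{BeuSch}
F.~Beukers and H.P.~Schlickewei, {\it The equation $x+y=1$ in finitely generated groups}, Acta Arith.\ {\bf 78} (1996), 189--199.

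\bibitem[Bo]{Bo}
E.~Bombieri, {\it On the Thue--Siegel--Dyson theorem}, Acta Math.\ {\bf 148} (1982), 255--296.

\bibitem[BuMigSi]{BuMigSi}
Y.~Bugeaud, M.~Mignotte and S.~Siksek, {\it Classical and modular approaches to exponential Diophantine equations I. Fibonacci and Lucas perfect powers}, Ann.\ of Math.\ {\bf 163} (2006), 969--1018.

\bibitem[CGKPS]{CGKPS}
A.~Chattopadhyay, B.~Grenet, P.~Koiran, N.~Portier and Y.~Strozecki, {\it Factoring bivariate lacunary polynomials without heights}, Proceedings of ISSAC 2013, 141--148.

\bibitem[Ga]{Ga}
\'E.~Gaudron, {\it Minorations simultan\'ees de formes lin\'eaires de logarithmes de nombres alg\'ebriques}, Bull.\ Soc.\ Math.\ France {\bf 142} (2014), 1--62; arXiv:1004.3652.

\bibitem[HuLe]{HuLe}
Y.-Z.~Hu and M.-H.~Le, {\it A note on ternary purely exponential diophantine equations}, Acta Arith.\ {\bf 171} (2015), 173--182.

\bibitem[LeMiy]{LeMiy}
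M.-H.~Le and T.~Miyazaki, {\it General sharp bounds for the number of solutions to purely exponential equations with three terms}, arXiv:2407.07407.

\bibitem[Lo]{Lo}
J.H.~Loxton, {\it Some problems involving powers of integers}, Acta Arith.\ {\bf 46} (1986), 113--123.

\bibitem[Mat]{Mat}
E.M.~Matveev, {\it An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II}, Izv.\ Math.\ {\bf 64} (2000), 1217--1269.

\bibitem[MiyPi]{MiyPi}
T.~Miyazaki and I.~Pink, {\it Number of solutions to a special type of unit equations in two unknowns}, Amer.\ J.\ Math.\ {\bf 146} (2024), 295--369.

\bibitem[MiyPi2]{MiyPi2}
T.~Miyazaki and I.~Pink, {\it Number of solutions to a special type of unit equations in two unknowns, II}, Res.\ Number Theory {\bf 10} (2024), no.~2; arXiv:2205.11217.

\bibitem[MiyPi3]{MiyPi3}
T.~Miyazaki and I.~Pink, {\it Number of solutions to a special type of unit equations in two unknowns, III}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ (2025); arXiv:2403.20037.

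\bibitem[MiyScoSt]{MiyScoSt}
T.~Miyazaki, R.~Scott and R.~Styer, {\it Handling some Diophantine equation via Euclidean algorithm and its application to purely exponential equations}, arXiv:2604.18991.

\bibitem[Op]{Op}
OpenAI, {\it Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem[Sco]{Sco}
R.~Scott, {\it On the equations $p^x-b^y=c$ and $a^x+b^y=c^z$}, J.\ Number Theory {\bf 44} (1993), 153--165.

\bibitem[ScoSt]{ScoSt}
R.~Scott and R.~Styer, {\it Number of solutions to $a^x+b^y=c^z$}, Publ.\ Math.\ Debrecen {\bf 88} (2016), 131--138.

\bibitem[Ste]{Ste}
C.L.~Stewart, {\it On heights of multiplicatively dependent algebraic numbers}, Acta Arith.\ {\bf 133} (2008), 97--108.

\bibitem[Zs]{Zs}
K.~Zsigmondy, {\it Zur Theorie der Potenzreste}, Monatsh.\ Math.\ Phys.\ {\bf 3} (1892), 265--284.

\end{thebibliography}
\end{document}
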